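\documentclass[a4paper,reqno,oneside,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\title{Graphs with minimum degree $16n/k^2$ and no short odd cycles are $3$-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a one-page proof that an $n$-vertex graph is $3$-colourable if its
  minimum degree is at least $16n/k^2$ and all its odd cycles have length at
  least $2k+1$. This implies a theorem of B\"ottcher, Frankl, Mergoni Cecchelli,
  Parczyk and Skokan, which requires a minimum degree of order $n/k$. The bound
  is tight up to a constant factor, and so it also answers one of their
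  questions.
\end{abstract}

\maketitle

\section{Introduction}

Excluding short cycles does not bound the chromatic number of a graph, as
Erd\H{o}s~\cite{Erdos} showed. Erd\H{o}s and Simonovits~\cite{ErdSim} proposed
to study how this changes when all degrees are large. For a family of
graphs~$\cH$ and an integer $c\ge2$, the \emph{chromatic profile}
$\delta_\chi(\cH,c)$ is the infimum of those $\alpha\in[0,1]$ for which every
$\cH$-free graph~$G$ of minimum degree at least $\alpha|V(G)|$ is
$c$-colourable. This paper concerns the family
$\cC_{2k-1}=\{C_3,C_5,\dots,C_{2k-1}\}$ of short odd cycles.

For two colours the answer is classical: the work of Andr\'asfai, Erd\H{o}s and
S\'os~\cite{AES} yields $\delta_\chi(\cC_{2k-1},2)=\frac{2}{2k+1}$. For three
colours, Letzter and Snyder~\cite{LetSny} obtained
$\delta_\chi(\cC_5,3)\le\frac15$ and raised the question whether
$\delta_\chi(\cC_{2k-1},3)\le\frac1{2k-1}$ in general. B\"ottcher, Frankl,
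Mergoni Cecchelli, Parczyk and Skokan confirmed this for large~$k$, in the
following stronger form.

\begin{theorem}[{\cite[Theorem~1.1]{BFMPS}}]\label{thm:linear}
  Let $t\ge0$ and $k\ge 5490+45t$ be integers. If an $n$-vertex graph is
  $\cC_{2k-1}$-free and has minimum degree at least $\frac{n}{2k+t}$, then it is
  $3$-colourable.
\end{theorem}

Their proof, which is the only earlier one we know of, encodes the graph by an
auxiliary graph with edge weights $3$, $4$ and~$5$. It then decomposes this
auxiliary graph by analysing the relative position of up to three cycles of odd
weight. Our contribution is a direct and self-contained argument, consisting of
one extremal choice and a double count. It also gives a better bound.

\begin{theorem}\label{thm:main}
  Let $k\ge2$ be an integer. If an $n$-vertex graph is $\cC_{2k-1}$-free and has
  minimum degree greater than $\frac{16n}{(k+1)(k+2)}$, then it is
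  $3$-colourable.
\end{theorem}

Theorem~\ref{thm:linear} follows at once. Indeed, if $k\ge5490+45t$, then
$t\le k$ and $k\ge48$, so
\[
  16(2k+t)\le 48k\le k^2<(k+1)(k+2)\,.
\]
Similarly, $16(2k-1)<(k+1)(k+2)$ for $k\ge29$, so the question of Letzter and
Snyder has a positive answer for all these~$k$.

As observed in~\cite{BFMPS}, a lower bound comes from the generalised Mycielski
graphs of Van Ngoc and Tuza~\cite{NgoTuz}. For each $k\ge2$, one of these is a
$4$-chromatic $\cC_{2k-1}$-free graph with $2k^2+k+1$ vertices and minimum
degree~$3$. Together with Theorem~\ref{thm:main} this gives
\[
  \frac{3}{2k^2+k+1}\le\delta_\chi(\cC_{2k-1},3)\le\frac{16}{(k+1)(k+2)}\,.
\]
This settles~\cite[Question~1.2]{BFMPS}, which asks whether the order of
magnitude is $1/k$ or $1/k^2$. The constant factor remains to be determined.

\begin{question}
  Does $k^2\delta_\chi(\cC_{2k-1},3)$ converge as $k\to\infty$, and if so, to
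  which value?
\end{question}

The closest relatives of our proof concern the same problem without a degree
condition. Kierstead, Szemer\'edi and Trotter~\cite{KST} showed that a
$4$-chromatic $\cC_{2k-1}$-free graph has $n=\Omega(k^2)$ vertices, and
Nilli~\cite{Nilli} and Jiang~\cite{Jiang} improved the constant.
Theorem~\ref{thm:main} says that even $n/\delta=\Omega(k^2)$, where~$\delta$ is
the minimum degree. We borrow the following scheme from systolic geometry:
choose a smallest separating set, compare its part inside a ball with the
boundary of that ball, and sum over the radii. This goes back to
Guth~\cite{Guth} and Papasoglu~\cite{Papasoglu}. Avvakumov, Balitskiy, Hubard
and Karasev~\cite{ABHK} gave a discrete version, and Kamal and
Karasev~\cite{KamKar} adapted it to bound the number of vertices of graphs with
given chromatic number and no short odd cycles. What we add is the choice of the
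quantity to be minimised, which both detects the minimum degree and leads to
three colours.

\subsection*{Organisation}

Section~\ref{sec:overview} fixes notation, describes the idea and states the one
lemma that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof},
and the lemma in Section~\ref{sec:cycles}.

\section{Notation and overview of the proof}\label{sec:overview}

\subsection*{Notation}

Let $G=(V,E)$ be a finite simple graph. For $S\subseteq V$, the set
$N(S)=\bigcup_{x\in S}N(x)$ consists of all vertices with a neighbour in~$S$; it
may intersect~$S$. For a cycle~$C$ we abbreviate $N(V(C))$ to $N(C)$. Once a
vertex~$v$ has been fixed, we write
\[
  L_i=\{u\in V: d(u,v)=i\}\qquad\text{and}\qquad B_i=\{u\in V: d(u,v)\le i\}
\]
for the \emph{layers} and \emph{balls} around~$v$, where~$d$ is the distance
in~$G$. These sets are empty for $i<0$.

A \emph{$2$-colouring} is any map $f\colon V\to\{0,1\}$, proper or not. We
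denote by~$X_f$ the set of end-vertices of the edges that are monochromatic
under~$f$.

\subsection*{Overview of the proof}

We choose a $2$-colouring~$f$ for which $|N(X_f)|$ is smallest. If $G[X_f]$ is
bipartite, a third colour repairs all monochromatic edges. Otherwise $G[X_f]$
contains an odd cycle, and we use the following lemma.

\begin{lemma}\label{lem:cycle}
  Let~$G$ be a $\cC_{2k-1}$-free graph of minimum degree~$\delta$, and let~$v$
  be a vertex of an odd cycle~$C$ in~$G$. Then the balls around~$v$ have the
  following properties.
  \begin{enumerate}
    \item[(a)] The map $u\mapsto d(u,v)\bmod 2$ is a proper colouring of
      $G[B_{k-1}]$.
    \item[(b)] For $0\le r\le k$ we have $|N(C)\cap B_{r+1}|\ge(r+1)\delta/2$.
  \end{enumerate}
\end{lemma}

By~(a) we can recolour any ball of radius less than~$k$ around~$v$ properly.
This clears $N(X_f)$ from the inside of the ball, at the price of at most four
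layers near its boundary. Since~$f$ is optimal, the price is at least the gain,
which by~(b) grows linearly with the radius. Summing over the radii, we find
$\Omega(k^2\delta)$ vertices.

Building a $3$-colouring from two bipartite subgraphs, and exploiting the large
neighbourhood of an odd cycle, are also ingredients of~\cite{BFMPS}. The count
behind~(b) is a variant of the standard one for the Andr\'asfai--Erd\H{o}s--S\'os
bound.

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $G=(V,E)$ be a $\cC_{2k-1}$-free graph with~$n$ vertices and minimum
  degree~$\delta$, and suppose that~$G$ is not $3$-colourable. We have to show
  that $(k+1)(k+2)\delta\le16n$. Among all $2$-colourings of~$G$, choose~$f$ so
  that $|N(X_f)|$ is as small as possible.

  The graph $G[X_f]$ is not bipartite. Otherwise we could give a third colour to
  one side of a bipartition of $G[X_f]$. This side is independent in~$G$ and
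  contains exactly one end of every monochromatic edge, so the result would be a
  proper $3$-colouring of~$G$. Hence $G[X_f]$ contains an odd cycle~$C$. Fix a
  vertex~$v$ of~$C$, and consider the layers and balls around~$v$ in~$G$.

  Let $0\le r\le k$, and define a $2$-colouring~$g$ by
  \[
    g(u)=
    \begin{cases}
      d(u,v)\bmod 2 & \text{if } u\in B_{r-1},\\
      f(u) & \text{otherwise.}
    \end{cases}
  \]
  A vertex~$u$ lies in $N(X_g)$ if and only if there is a walk $u,x,y$ with
  $g(x)=g(y)$, and likewise for~$f$. This has two consequences.
  \begin{enumerate}
    \item[(P1)] The sets $N(X_g)$ and $N(X_f)$ agree outside~$B_{r+1}$. Indeed,
      a walk of length two that starts outside~$B_{r+1}$ avoids~$B_{r-1}$, so
      $g=f$ on its vertices.
    \item[(P2)] The set $N(X_g)$ is disjoint from~$B_{r-3}$. Indeed, a walk of
      length two that starts in~$B_{r-3}$ stays in~$B_{r-1}$, where~$g$ is
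      proper by Lemma~\ref{lem:cycle}(a).
  \end{enumerate}
  It follows that
  \[
    \frac{(r+1)\delta}{2}
    \le|N(X_f)\cap B_{r+1}|
    \le|N(X_g)\cap B_{r+1}|
    \le\sum_{i=r-2}^{r+1}|L_i|\,.
  \]
  Here the first inequality holds by Lemma~\ref{lem:cycle}(b) and
  $V(C)\subseteq X_f$, the second by~(P1) and the choice of~$f$, and the third
  by~(P2).

  Now sum over $r=0,\dots,k$. The layers are pairwise disjoint, and each occurs
  at most four times on the right-hand side. Therefore
  $\frac14(k+1)(k+2)\delta\le4n$, as required.
\end{proof}

\section{Odd cycles have large neighbourhoods}\label{sec:cycles}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
  An edge inside~$L_i$, together with shortest paths from its ends to~$v$, forms
  a closed walk of length $2i+1$, and this walk contains an odd cycle of length
  at most $2i+1$. Hence $L_0,\dots,L_{k-1}$ are independent sets. So every edge
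  of $G[B_{k-1}]$ joins two consecutive layers, which proves~(a).

  By~(a), the odd cycle~$C$ is not contained in~$B_{k-1}$. As~$C$ passes
  through~$v$, and the distance from~$v$ changes by at most one along an edge,
  $C$ has a vertex $x_i\in L_i$ for each $i=0,\dots,k$. No vertex~$u$ is adjacent
  to three of $x_0,\dots,x_k$. Otherwise, with $j=d(u,v)$, these three would be
  $x_{j-1}$, $x_j$ and $x_{j+1}$. Then $j\le k-1$, and~$ux_j$ would be an edge
  inside the independent set~$L_j$.

  Thus for $0\le r\le k$ the sets $N(x_0),\dots,N(x_r)$ cover each vertex at most
  twice. Each of them has size at least~$\delta$ and is contained in
  $N(C)\cap B_{r+1}$, which proves~(b).
\end{proof}

\end{document}
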